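# Unbiased Sensitivity Analysis of Chaotic Maps with Cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space-split sensitivity (S3) algorithm differentiates long-time averages of a chaotic map along a single trajectory of length $N$, and its error is expected to decay like $N^{-1/2}$. We study expanding maps, in any dimension, that have cusps of exponent $\gamma\in(0,1)$. For these maps the density gradient used by S3 is heavy-tailed. We prove that S3 converges at the rate $N^{-\min(1/2,\,1-\gamma)}$, up to logarithms. For $\gamma>1/2$, no estimator based on derivatives along one trajectory can beat $N^{-(1-\gamma)}$ in the worst case. We then construct an estimator that is exactly unbiased and has finite variance and finite expected cost, for every $\gamma<1$ and every bounded objective function. It needs no burn-in, no inverse of the map and no truncation of time correlations. Its error is at most $C/\sqrt N$, which is optimal.

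## 1 Introduction

Design, control and uncertainty quantification all rely on derivatives of a model's outputs with respect to its parameters. When the model is chaotic, the useful outputs are long-time averages, and their derivative is called the linear response. The butterfly effect makes it hard to compute. The derivative of an individual trajectory grows exponentially, even when the averages depend smoothly on the parameter.

Several families of methods address this problem. Ensemble methods sample Ruelle's response formula [2] directly, and their variance grows exponentially with the time lag [3]. Shadowing methods [4] avoid this growth but can have a systematic error [5]. Discretizations of the transfer operator give certified results for smooth expanding and intermittent maps in one dimension [6, 7]. Space-split sensitivity, or S3, integrates Ruelle's formula by parts and evaluates the result along a trajectory [8]. Its convergence has been proved for smooth uniformly hyperbolic attractors with one unstable direction [9], and related algorithms handle any number of unstable directions [10, 11]. These algorithms truncate a series of time correlations, so they retain a bias.

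Śliwiak, Chandramoorthy and Wang [1] applied S3 to two one-dimensional maps, the sawtooth map and the cusp map, and reported an error of order $N^{-1/2}$. They left two matters for future work: the heavy tails of the *density gradient*, which is the main ingredient of S3, and their consequences in higher dimensions. Later experiments on a related map [12] found power-law tails, with the second moment disappearing near the cusp exponent $\gamma=1/2$. On the theoretical side, linear response for one-dimensional cusp maps was proved for $\gamma<1/4$ in [13] and for $\gamma<1/2$ in [14]. We know of no earlier convergence rate for a sensitivity algorithm on such maps.

We determine how much the heavy tails cost, and we remove that cost. Theorems 1 and 2 show that S3 is nearly optimal among single-trajectory methods when $\gamma>1/2$, but that these methods cannot reach the rate $N^{-1/2}$. Our main result, Theorem 3, attains this rate for all $\gamma<1$ and in all dimensions, with no bias and no logarithmic factor. To our knowledge, an unbiased estimator with finite variance and cost is new even for the sawtooth map.

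The construction borrows three ideas. Sampling a Neumann series is due to von Neumann and Ulam [15]. Removing bias by randomizing a truncation level is developed in [16, 17]. Cancellation of signed particles is used in quantum Monte Carlo [18]. The new ingredient is a particle representation of a density together with its gradient, in which particles jump toward the cusp and the gradient weights contract.

Section 2 introduces the maps, and Section 3 analyzes S3. Section 4 constructs the particle representation of the density gradient. Section 5 uses it to compute sensitivities, and Section 6 concludes. The longer derivations are in the appendices.

## 2 Parameterized chaotic maps with cusps and their statistical dependence on parameter

We consider iterations $x_{n+1}=\varphi_s(x_n)$ with a scalar parameter $s$. For a bounded objective function $J$, the quantity of interest is

$$R=\frac{d\langle J\rangle}{ds}\Big|_{s=0},\qquad \langle J\rangle=\lim_{N\to\infty}\frac1N\sum_{n<N}J(x_n).$$

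The subscript $s$ is dropped when $s=0$.

### 2.1 The sawtooth and cusp maps

The sawtooth map $2x+s\sin 2\pi x \pmod 1$ is smooth and expanding for $|s|<1/2\pi$. The cusp map is

$$\varphi(x)=h-\left|\tfrac12-x\right|-\left(h-\tfrac12\right)|1-2x|^\gamma,\qquad \tfrac12<h\le1,\quad 0<\gamma<1. \tag{1}$$

With $r=|x-\frac12|$, its slope is $|\varphi'|=1+(2h-1)\gamma(2r)^{\gamma-1}$. The ratio $\varphi''/\varphi'^2$, which drives the density gradient, is of order $r^{-\gamma}$. It is always integrable, but it is square-integrable only for $\gamma<1/2$.

### 2.2 A class of maps in arbitrary dimension

Let $U$ be a nonempty open subset of the torus $\mathbb T^d$, and let $S\subset\mathbb T^d$ be a closed *singular set*. Put $r(x)=\min\{1,\operatorname{dist}(x,S)\}$, with $r\equiv1$ if $S$ is empty.

We assume that $S$ lies in $m\ge1$ Lipschitz graphs $\{\sigma_\ell=0\}$. Here $\sigma_\ell(x)=x_{i(\ell)}-z_\ell(x)\in\mathbb T$, and $z_\ell$ is a Lipschitz function independent of the coordinate $x_{i(\ell)}$. Every compact $C^1$ hypersurface qualifies. Writing $|\sigma_\ell|$ for the distance to $0$ in $\mathbb T$, we have $\min_\ell|\sigma_\ell|\le Cr$.

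The maps $\varphi_s:U\setminus S\to U$ are $C^3$ in $(s,x)$ and have invertible Jacobian $D\varphi_s$. The parameter ranges over an interval that contains $0$, possibly as an endpoint. Define

$$A=D\varphi^{-T},\quad b=-A\nabla\log|\det D\varphi|,\quad X=\partial_s\varphi,\quad c=\operatorname{tr}(DX\,D\varphi^{-1})+X\cdot b,$$

and extend these by zero outside $U\setminus S$. In one dimension, $A=1/\varphi'$ and $b=-\varphi''/\varphi'^2$. The transfer operator $L_s$ is defined by $\int\psi\,L_su=\int_{U\setminus S}(\psi\circ\varphi_s)\,u$.

We assume that, for some $\theta<1$, $\gamma\in(0,1)$ and $p\ge1$, the following hold uniformly in $s$.

- **(H1) Expansion.** $\|A\|\le\theta$.
- **(H2) Cusp.** $|A\nabla r|\le Cr^{1-\gamma}$ almost everywhere, $|b|\le Cr^{-\gamma}$ and $|X|\le C$. Moreover $|A\nabla a|\le Cr^{-\gamma}$ for every entry $a$ of $A$ or $X$.
- **(H3) Regularity.** $|\nabla b|+|\nabla c|\le Cr^{-p}$.
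- **(H4) Mixing at $s=0$.** $\|L^nu\|_1\to0$ for every $u\in L^1(U)$ with $\int u=0$.

Note that (H2) gives $|c|\le Cr^{-\gamma}$. No Markov structure is assumed, and the perturbation may move the tip of the cusp.

The sawtooth map satisfies these hypotheses with $S=\emptyset$. For Eq. 1, take $U=(0,1)$ and $S=\{\frac12\}$. Then (H1)–(H3) follow by differentiation, with either $h$ or $\gamma$ as the parameter. In the second case the exponent in (H2) is the largest value of $\gamma$ considered.

To check (H4) at $h=1$, we use the theorem of [19, 20] on piecewise monotone interval maps for which $1/|\varphi'|$ has bounded variation and supremum below $1$. It states that, for some $q$, every sequence $L^{qn}u$ converges in $L^1$ to a combination of finitely many $L^q$-invariant densities of bounded variation with disjoint supports. Each of these is positive on an interval. At $h=1$ every interval eventually covers $(0,1)$, so there is only one such density, and (H4) follows. Proposition 1 below extends (H4) to $h$ near $1$.

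An example in dimension $d$ is the ring of coupled maps

$$\varphi_s(x)_i=(1-s)T(x_i)+\tfrac s2\big(T(x_{i-1})+T(x_{i+1})\big),$$

where $T$ is Eq. 1 at $h=1$ and $s\ge0$ is small. Here $U=(0,1)^d$ and $S=\bigcup_i\{x_i=\frac12\}$. Condition (H4) passes from $T$ to the product map $\varphi_0$.

### 2.3 Ergodic probability distributions

Let $B$ be the closure of $C_c^\infty(U)$ in the norm $\|u\|_B=\|u\|_1+\|\nabla u\|_1$, and let $B_0$ be its subspace of functions with zero integral. Fix a probability density $u_*\in C_c^\infty(U)$.

A locally Lipschitz function $a$ on $U\setminus S$ is called *admissible* if

$$[a]:=\sup|a|+\operatorname{ess\,sup}\,r^\gamma|A\nabla a|<\infty .$$

The entries of $A$ and $X$ are admissible, and so are products of admissible functions.

**Lemma 1.** *If $a$ is admissible and $u\in B$, then $L(au)\in B$, $\|L(au)\|_B\le C[a]\|u\|_B$, and*

$$\nabla L(au)=L\big(aA\nabla u+(ab+A\nabla a)u\big). \tag{2}$$

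*The same holds for $L_s$, uniformly in $s$.*

The proof is in Appendix A.1. Taking for $a$ the entries of $X$ gives the operator

$$\dot L_su:=-\operatorname{div}L_s(X_su)=-L_s(X_s\cdot A_s\nabla u+c_su). \tag{3}$$

**Proposition 1.** *For $s$ near $0$ there is a probability density $\rho_s\in B$ such that $L_s^nu\to\rho_s\int u$ for all $u\in L^1(U)$. For some $\vartheta<1$,*

$$\|L_s^nu\|_B\le C\vartheta^n\|u\|_B\quad(u\in B_0),\qquad \|L^n\dot L\rho\|_1\le C\vartheta^n. \tag{4}$$

*The function $s\mapsto\rho_s$ is differentiable in $L^1$ at $0$, with derivative*

$$\dot\rho=\sum_{k\ge0}L^k\dot L\rho. \tag{5}$$

By Birkhoff's theorem, $\langle J\rangle=\int J\rho_s$ for almost every initial point. Hence $R=\int J\dot\rho$, and Eq. 5 is the S3 formula. We need Proposition 1 as a tool beyond the range of [13, 14], so we derive it in Appendix A.2. The derivation follows the usual perturbative scheme [21]; see [22] for Lasota–Yorke inequalities with unbounded derivatives.

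## 3 Space-split sensitivity along a single trajectory

Throughout this section, $x_0$ is random with a density in $B$, for example $\rho$. In our notation, the S3 algorithm of [1] starts from $g_0=0$ and computes

$$g_{n+1}=A(x_n)g_n+b(x_n),\qquad \omega_n=c(x_n)+X(x_n)\cdot A(x_n)g_n,$$

$$R_{N,K}=-\frac1N\sum_{n<N}\omega_n\sum_{k=1}^KJ(x_{n+k}). \tag{6}$$

For a non-invertible map, $g_n$ depends on the past of the trajectory and not only on $x_n$. It is its conditional mean that approximates $\nabla\log\rho$. Indeed, put $\mathcal AH=L(AH)$, an operator of norm at most $\theta$ on $L^1$. Applying Eq. 2 to $\rho=L\rho$ and iterating gives

$$\nabla\rho=\sum_{j\ge1}\mathcal A^{j-1}L(b\rho). \tag{7}$$

When $x_0$ has density $\rho$, the $n$-th partial sum equals $\rho(x)\,\mathbb E[g_n\mid x_n=x]$.

**Theorem 1.** *Let $J$ be bounded and of bounded variation. If $K=\lceil C_0\log N\rceil$ with $C_0$ large enough, then*

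$$\mathbb E|R_{N,K}-R|\le C(\log N)^2N^{-\min(1/2,\,1-\gamma)}.$$

*The constants depend on the perturbation $X$ only through the bounds in (H2) and (H3).*

The loss for $\gamma>1/2$ cannot be avoided. By a *single-trajectory estimator of length $N$* we mean any function, possibly randomized, of $x_0,\dots,x_{N-1}$ and of all partial derivatives of $\varphi_s(x)$ at the points $(0,x_n)$. It may also use full knowledge of $J$ and $\varphi_0$. This covers S3 and the tangent and adjoint methods that work along one trajectory.

**Theorem 2.** *Let $\varphi$ be the cusp map at $h=1$, and let $J(x)=\cos2\pi x$.*

*(a) Let $\gamma\ge1/2$, let the parameter be $h$, and let the density of $x_0$ be positive at $\frac12$. Then $\mathbb E R_{N,K}^2=\infty$ for all $N,K\ge1$.*

*(b) Let $\gamma>1/2$. There is $c_0>0$ such that, for every large $N$, some smooth function $X$ has the following properties. The two families $\varphi\pm sX$, with $s$ near $0$, satisfy (H1)–(H4) with constants independent of $N$. On one of the two, any given single-trajectory estimator of length $N$ errs by at least $c_0N^{-(1-\gamma)}$ with probability at least $2/5$.*

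These theorems are proved in Appendices A.3 and A.4. The mechanism is that a trajectory of length $N$ is likely to miss a neighborhood of the cusp whose width is a small multiple of $1/N$. That neighborhood can carry a response of order $N^{-(1-\gamma)}$.

Part (a) shows that the error bound $C/\sqrt N$ stated in [1] fails in mean square for that paper's own map and objective function. This is consistent with the experiments there. They differentiate with respect to $\gamma$, and that perturbation vanishes along the orbit of the tip.

## 4 Computation of the density gradient by particles

By Theorem 2, a faster method must visit the cusp more often than a trajectory does. Ordinary importance sampling would require the unknown density $\rho$. We avoid this by carrying the pair $\hat u=(u,\nabla u)$.

### 4.1 Particles and moves

A *particle* is a random pair $(x,w)$. The point $x\in\mathbb T^d$ has an absolutely continuous law, and the weight $w$ is an integrable scalar or vector. The particle *represents* a function $H\in L^1$ if

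$$\mathbb E[w\,\psi(x)]=\int H\psi\quad\text{for all bounded Borel }\psi .$$

A *move* uses $x$ and fresh random numbers to draw a point $y$ and a matrix $\Gamma$, and replaces $(x,w)$ by $(y,\Gamma w)$. It must preserve absolute continuity. The function represented by the output depends linearly on the function represented by the input, so a move *realizes* a linear operator on $L^1$.

A move has *size* $\kappa$ if $\mathbb E[\|\Gamma\|^2\mid x]\le\kappa^2$ for almost every $x$. Its operator then has norm at most $\kappa$, and $\mathbb E|\Gamma w|^2\le\kappa^2\mathbb E|w|^2$.

The *cost* of a move is a uniform bound on its expected number of operations given $x$. An operation is an arithmetic step, a random draw, or one evaluation of $r$, $\nabla r$, $\sigma_\ell$, $1_U$, $\hat u_*$, or $\varphi$ and its derivatives up to order three. Arithmetic is exact.

There are three elementary moves.

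- The operator $L$ is realized with size $1$ by $(x,w)\mapsto(\varphi(x),w)$. If $x\notin U\setminus S$, the point stays and the weight becomes zero.
- Multiplication by a bounded matrix function is realized by multiplying the weight.
- The operator $u\mapsto(\int u)\,\hat u_*$ is realized with size $C$ by drawing $y$ uniformly and taking $\Gamma=\hat u_*(y)$.

Moves combine by two rules.

- **Products.** Under composition, sizes multiply and costs add.
- **Sums.** Suppose moves have sizes $\kappa_i$ and costs $\tau_i$, with $\kappa=\sum\kappa_i<\infty$. Perform move $i$ with probability $\kappa_i/\kappa$ and multiply the weight by $\kappa/\kappa_i$. This realizes the sum of the operators at cost $C+\sum\kappa_i\tau_i/\kappa$. Its size is $\kappa$, because $\sum(\kappa_i/\kappa)(\kappa/\kappa_i)^2\kappa_i^2=\kappa^2$.

### 4.2 Jumps toward the cusp

Put $\gamma'=(1+\gamma)/2$ and $\beta=\sum_\ell|\sigma_\ell|^{-\gamma'}$, so that $r^{-\gamma}\le r^{-\gamma'}\le C\beta$. Let $\delta\in(0,1)$.

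A *jump* from $x$ chooses $\ell$ uniformly in $\{1,\dots,m\}$. It then draws $t\in[0,\delta]$ with density $|\sigma_\ell(x)+t|^{-\gamma'}/Z_\ell(x)$ and lands at $y=x+te$, where $e$ is the unit vector of the coordinate $i(\ell)$. The normalizing constant is explicit and satisfies

$$Z_\ell(x)\le Z:=\frac{2\delta^{1-\gamma'}}{1-\gamma'} .$$

**Lemma 2.** *Let $a$ be a scalar or vector function with $|a|\le\kappa\beta$. For $u\in B$,*

$$au=P_a\nabla u+Q_au,$$

*where $P_a$ and $Q_a$ are realized by a jump with, respectively,*

$$\Gamma=mZ_\ell(x)\Big(1-\frac t\delta\Big)\frac{a(y)}{\beta(y)}\,e^T,\qquad \Gamma=\frac{mZ_\ell(x)}{\delta}\,\frac{a(y)}{\beta(y)}.$$

*These matrices are bounded by $\kappa mZ$ and $\kappa mZ/\delta$.*

*Proof.* Average the fundamental theorem of calculus over $t\in[0,\delta]$. For almost every $y$,

$$u(y)=\int_0^\delta\Big[\frac{u(y-te)}\delta+\Big(1-\frac t\delta\Big)e\cdot\nabla u(y-te)\Big]dt .$$

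Multiply by $|\sigma_\ell(y)|^{-\gamma'}a(y)\psi(y)/\beta(y)$, integrate in $y$ and sum over $\ell$. The left side becomes $\int au\psi$. On the right side substitute $x=y-te$ and use $\sigma_\ell(y)=\sigma_\ell(x)+t$. The result is $\int\psi\,(Q_au+P_a\nabla u)$. ∎

The singular factor is now divided by a sampling density that is at least as singular. The price is the unknown change of $u$ along the jump. This is a gradient term, and its coefficient $Z$ is small.

Applying Lemma 2 to Eq. 2 with $a=1$ gives

$$\nabla Lu=P\nabla u+Qu,\qquad PH=L(AH+P_bH),\quad Qu=L(Q_bu). \tag{8}$$

Fix $\delta$ so small that $P$ has size $\lambda=\theta+CZ<1$. Iterating Eq. 8,

$$\nabla L^nu=P^n\nabla u+\sum_{j<n}P^{n-1-j}QL^ju .$$

We will use three consequences, each uniform in $s$.

- **(M1)** Suppose that moves of sizes $\kappa_0$ and $\kappa_1$ turn some input into $v\in B$ and into $\nabla v$. Then a move of size $C\kappa_0+\lambda^n\kappa_1$ turns it into $\widehat{L^nv}$, at an extra cost $Cn$.
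- **(M2)** $\|L^nv\|_B\le\lambda^n\|v\|_B+C\|v\|_1$ for $v\in B$.
- **(M3)** If $a$ is admissible, a move of size $C[a]$ and cost $C$ turns $\hat u$ into $\widehat{L(au)}$. This follows from Eq. 2 and Lemma 2.

### 4.3 Cancellation of particles

The gradient weights now contract, but the scalar weights do not. For $u\in B_0$, the function $L^nu$ is small only because positive and negative mass cancel. The next lemma makes the weights reflect this cancellation.

**Lemma 3.** *There is a move of finite size and cost that turns $\hat u$ into $\widehat{(I-L)^{-1}u}$ for every $u\in B_0$.*

*Proof.* Let $k$ be the uniform probability density on $[0,\varepsilon]^d$, and put $\Pi u=k*u$. Let $\xi$ have density $k$ and let $t$ be uniform in $[0,1]$. The move $x\mapsto x+\xi$ realizes $\Pi$ with size $1$. Also

$$u(y)-\Pi u(y)=\mathbb E[\xi\cdot\nabla u(y-t\xi)] .$$

Hence $u-\Pi u=G\nabla u$, where $G$ is realized by $(x,w)\mapsto(x+t\xi,\ \xi\cdot w)$ and has size $\varepsilon\sqrt d$.

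Put $Ev=1_Uv-(\int_Uv)\,u_*$, which has size $C$. For $u\in B_0$ we have $u=Eu=E\Pi u+EG\nabla u$. Therefore

$$L^nu=G\nabla L^nu+\Pi L^nEG\nabla u+\Pi L^nE\Pi u. \tag{9}$$

By (M1), the first two terms have size $C\varepsilon$, with $C$ independent of $n$ and $\varepsilon$.

The third term equals $\int u(x)\,\Pi L^nf_x\,dx$, where $f_x=E\big(k(\cdot-x)\big)$. The functions $f_x$ have zero integral and form a compact subset of $L^1(U)$. Since $L$ is a contraction on $L^1$, (H4) gives

$$\eta_n:=\sup_x\|L^nf_x\|_1\to0 .$$

Given $x$, generate $M$ independent particles $(y_i,w_i)$ that represent $L^nf_x$, by applying the moves $\Pi$, $E$ and $L^n$ to $(x,1)$. They satisfy $\mathbb Ew_i^2\le C$. Draw $y$ uniformly in $\mathbb T^d$ and set

$$\Gamma=\frac1M\sum_{i=1}^Mw_i\,k(y-y_i).$$

Then $\mathbb E[\Gamma\mid x,y]=\Pi L^nf_x(y)$, so this move realizes the third term. By independence and Young's inequality,

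$$\mathbb E[\Gamma^2\mid x]\le\|\Pi L^nf_x\|_2^2+\frac{C\|k\|_2^2}{M}\le\varepsilon^{-d}\Big(\eta_n^2+\frac CM\Big).$$

Let $\kappa_0>0$. Choose $\varepsilon$ small, and then $n$ and $M$ large. Eq. 9 gives a move of size $\kappa_0$ from $\hat u$ to $L^nu$. By (M1) there is also a move of size $C$ from $\hat u$ to $\nabla L^nu$. Applying (M1) once more, we turn $\hat u$ into $\widehat{L^{2n}u}$ with size $C\kappa_0+C\lambda^n$. This is at most $\frac12$ when $\kappa_0$ is small and $n$ is large.

Since $L^{2n}$ preserves $B_0$, this move can be iterated. In the series

$$(I-L)^{-1}=\sum_{i<2n}\sum_{j\ge0}L^iL^{2nj},$$

the $(i,j)$ term has size $C2^{-j}$ and cost $O(j+1)$. The sum rule completes the proof. ∎

A uniform point $x$ with weight $\hat u_*(x)$ represents $\hat u_*$. Moreover,

$$\rho=u_*+(I-L)^{-1}(Lu_*-u_*). \tag{10}$$

Lemma 3 therefore yields a particle that represents $(\rho,\nabla\rho)$ exactly, with a square-integrable weight and finite expected cost.

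## 5 Sensitivity as an expectation over one particle

### 5.1 The unbiased estimator

Lemma 3 does not apply directly to Eq. 5, because $\dot L\rho$ need not belong to $B$. We split this function according to the distance to the cusp and the time since the cusp was visited.

Let $\chi_t=\min\{1,(r/t-1)_+\}$, and put $\zeta_n=\chi_{2^{-n}}-\chi_{2^{1-n}}$ for $n\ge1$. The $\zeta_n$ are nonnegative and sum to $1$ outside $S$. Each is supported where $2^{-n}\le r\le2^{2-n}$. For a parameter value $s$, define

$$z_{0,n}=-L_s(c_s\zeta_n\rho),\qquad z_{j,n}=-L_s\big(X_s\cdot A_s\,\mathcal A^{j-1}L(b\zeta_n\rho)\big)\quad(j\ge1),$$

and set $v_{j,n}=z_{j,n}-(\int z_{j,n})\,u_*$.

**Lemma 4.** *We have $v_{j,n}\in B_0$ and $\sum_{j,n}v_{j,n}=\dot L_s\rho$. There are $\alpha,\alpha'>0$, independent of $s$, such that $\hat\rho$ is turned*

- *into $v_{j,n}$ by a move of size $Ce^{-\alpha(j+n)}$, and*
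- *into $\hat v_{j,n}$ by a move of size $Ce^{\alpha'(j+n)}$.*

*Both moves cost $C(j+1)$.*

*Proof.* We have

$$|b\zeta_n|+|c_s\zeta_n|\le C2^{-n(\gamma'-\gamma)}\beta .$$

By Lemma 2, the functions $b\zeta_n\rho$ and $c_s\zeta_n\rho$ are produced with size $C2^{-n(\gamma'-\gamma)}$. Each factor $\mathcal A$ has size $\theta$, which gives the first move.

By (H2) and (H3), the entries of $b\zeta_n$ and $c_s\zeta_n$ are admissible with $[\,\cdot\,]\le C2^{np}$. Applying Lemma 1 and (M3) $j+1$ times gives $z_{j,n}\in B$ and a second move of size $C^{j+1}2^{np}$.

Finally, Eqs. 3 and 7 give $\sum z_{j,n}=\dot L_s\rho$. This sum has zero integral because it is a divergence. ∎

**Theorem 3.** *Assume (H1)–(H4), with any $d\ge1$ and any $\gamma\in(0,1)$. There is an algorithm of finite expected cost that outputs a point $Y$ and a real weight $W$ such that $\mathbb EW^2<\infty$ and*

$$\mathbb E[W\,J(Y)]=\frac{d\langle J\rangle}{ds}\Big|_{s=0}\qquad\text{for every bounded Borel function }J .$$

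*The average of $N$ independent copies is unbiased, has expected cost $O(N)$, obeys the central limit theorem, and satisfies*

$$\Big(\mathbb E\Big|\frac1N\sum_{i=1}^NW_iJ(Y_i)-R\Big|^2\Big)^{1/2}\le\frac{C\|J\|_\infty}{\sqrt N}. \tag{11}$$

*The constants depend on the perturbation $X$ only through the bounds in (H2) and (H3).*

*Proof.* Take $s=0$ in Lemma 4. For each $(j,n)$, choose an integer $T\le C(j+n)$ such that

$$\lambda^Te^{\alpha'(j+n)}\le e^{-\alpha(j+n)} .$$

By (M1), a move of size $Ce^{-\alpha(j+n)}$ and cost $C(j+n)$ turns $\hat\rho$ into $\widehat{L^Tv_{j,n}}$. Now write

$$\sum_{k\ge0}L^kv_{j,n}=\sum_{k<T}L^kv_{j,n}+(I-L)^{-1}L^Tv_{j,n}.$$

Use the first move of Lemma 4 for the finite sum, and Lemma 3 for the last term. The whole expression is then produced from $\hat\rho$ with size $C(j+n)e^{-\alpha(j+n)}$ and cost $C(j+n)$.

Both the sizes and the products of size and cost are summable over $(j,n)$. The sum rule therefore gives one move, of finite size and cost, that turns $\hat\rho$ into

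$$\sum_{j,n}\sum_kL^kv_{j,n}=\dot\rho .$$

The exchange of sums is justified by Eq. 13 below. Apply this move to the particle obtained from Eq. 10, and call the result $(Y,W)$. The remaining statements are the standard properties of independent samples with finite variance. ∎

### 5.2 Computational performance

To reach accuracy $\epsilon$, the estimator needs $O(\epsilon^{-2})$ operations. By Theorem 2(b), a single-trajectory method needs order $\epsilon^{-1/(1-\gamma)}$ in the worst case when $\gamma>1/2$. At $\gamma=0.9$, the two exponents are $2$ and $10$. The same samples $(Y_i,W_i)$ serve for all objective functions.

Bakhvalov's classical argument [23] shows that Eq. 11 cannot be improved.

**Proposition 2.** *Consider a randomized algorithm that knows the family $\varphi_s$ and evaluates $J$ at no more than $N$ points on average. For some $J$ with $|J|\le1$, its root-mean-square error is at least $\|\dot\rho\|_1/(2\sqrt N)$.*

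*Proof.* Divide $U$ into $2N$ sets on which $|\dot\rho|$ has equal integrals. On the $i$-th set, let $J=\epsilon_i\operatorname{sign}\dot\rho$, with independent uniform signs $\epsilon_i$. Then $R=\|\dot\rho\|_1\sum\epsilon_i/2N$.

On average at least $N$ signs are never observed. Given the observations, these remain independent and uniform. The mean-square error, averaged over the signs, is thus at least $N(\|\dot\rho\|_1/2N)^2$. ∎

Lemma 3 uses a number of auxiliary particles of order $\varepsilon^{-d}$. This does not depend on $N$, but it grows with the dimension. The following simpler variant omits that step and loses only a logarithmic factor.

**Proposition 3.** *With jumps and trajectory segments of length $O(\log N)$ alone, one obtains root-mean-square error $C\|J\|_\infty(\log N)^{3/2}N^{-1/2}$ at expected cost $O(N)$.*

*Proof.* Eq. 8 gives $\nabla\rho=\sum_{j\ge0}P^jQ\rho$. By Eq. 3 and Lemma 2, we then have $\dot L\rho=\mathcal G\rho$, where

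$$\mathcal G=-L\Big(Q_c+(X^TA+P_c)\sum_{j\ge0}P^jQ\Big)$$

is realized with finite size and cost.

Draw a point from $u_*$, iterate it $K$ times, and apply $\mathcal G$ to obtain $(Y,W)$. Output $W\sum_{k<K}J(\varphi^k(Y))$. By Eq. 4, the bias is at most $CK\vartheta^K\|J\|_\infty$. The variance is at most $CK^2\|J\|_\infty^2$, and the cost is $CK$. Average $\lceil N/K\rceil$ copies, with $K$ a large multiple of $\log N$. ∎

## 6 Conclusions and future work

Heavy tails of the density gradient limit single-trajectory methods to the worst-case rate $N^{-(1-\gamma)}$ when $\gamma>1/2$, and S3 attains this rate up to logarithms. Letting particles jump toward the cusp removes the limit. Combined with cancellation, the jumps give an unbiased estimator with the optimal error $C/\sqrt N$ for all $\gamma<1$ and in any dimension. The range of $\gamma$ cannot be extended to $1$, since tent maps can fail to have linear response [24].

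The method needs the location of the singular set. Its tuning parameters require bounds on the constants in (H1)–(H3) and on the mixing rate. Its optimality concerns bounded objective functions; for smooth data in low dimension, deterministic methods may be faster. We have not tested it numerically. Maps with contracting directions, and an unbiased estimator whose cost is polynomial in the dimension, are natural next problems.

## A.1 Derivation of the gradient formula

On a circle parallel to the $i$-th axis, $\sup|u|\le\int|u|+\int|\partial_iu|$. The set $\{r<t\}$ lies in $\bigcup_\ell\{|\sigma_\ell|<Ct\}$. Integrating over the other coordinates therefore gives $\int_{r<t}|u|\le Ct\|u\|_B$. Summing over dyadic shells, we obtain for $N\ge2$

$$\int_{r<t}r^{-\gamma}|u|\le Ct^{1-\gamma}\|u\|_B,\qquad \int_{r>1/N}r^{-2\gamma}|u|\le C\log N\,\max(1,N^{2\gamma-1})\|u\|_B. \tag{12}$$

Suppose $v$ is Lipschitz with compact support in $U\setminus S$. By a partition of unity, $Lv$ is a finite sum of terms of the form $(v/|\det D\varphi|)\circ\varphi^{-1}$. It is therefore Lipschitz with compact support in $U$, and the chain rule gives

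$$\nabla Lv=L(A\nabla v+bv).$$

Take $v=\chi_tau$ with $u\in C_c^\infty(U)$. By (H2), $|A\nabla\chi_t|\le Ct^{-\gamma}1_{r\le2t}$. The term that contains $\nabla\chi_t$ thus has $L^1$ norm $O(t^{1-\gamma})$. The other terms converge as $t\to0$, by Eq. 12 and dominated convergence.

Hence $L(\chi_tau)\to L(au)$ in $B$, and Eq. 2 holds. Eq. 12 gives the norm bound, and both statements extend to all $u\in B$ by density. This proves Lemma 1. ∎

## A.2 Derivation of the response formula

This appendix uses Lemma 1, Section 4.2 and, once $\rho$ is constructed, Lemma 4.

**Dependence on the parameter.** For smooth $\psi$ and $u\in B$,

$$\frac d{ds}\int\psi\,L_su=\int(\nabla\psi\circ\varphi_s)\cdot X_s\,u=\int\psi\,\dot L_su .$$

Since $\|\dot L_su\|_1\le C\|u\|_B$, we get $\|L_su-L_tu\|_1\le C|s-t|\|u\|_B$. By density, $L_s$ is strongly continuous on $L^1(U)$. Eq. 3 and dominated convergence then show that $s\mapsto\dot L_su$ is continuous in $L^1$. Consequently $L_su-Lu=\int_0^s\dot L_tu\,dt$.

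**Uniform mixing.** The unit ball of $B_0$ is precompact in $L^1$. So (H4) gives $\|L^nu\|_1\le\epsilon_n\|u\|_B$ on $B_0$, with $\epsilon_n\to0$. Telescoping and (M2) give $\|L_s^nu-L^nu\|_1\le Cn|s|\|u\|_B$. Using (M2) again,

$$\|L_s^{2n}u\|_B\le\lambda^n\|L_s^nu\|_B+C\|L_s^nu\|_1\le C(\lambda^n+\epsilon_n+n|s|)\|u\|_B\qquad(u\in B_0).$$

Choose $n$ large and then $|s|$ small, so that the last factor is at most $\frac12$. This proves the first bound in Eq. 4. The sequence $L_s^nu_*$ therefore converges in $B$ to an invariant density $\rho_s$. By density of $B$, we have $L_s^nu\to\rho_s\int u$ for all $u\in L^1(U)$.

**Differentiability.** Let $v_{j,n}$ be the functions of Lemma 4 for a parameter value $t$. The size of a move bounds the norm of its operator. So the lemma and the bound just proved give

$$\|L_s^kv_{j,n}\|_1\le C\min\big\{e^{-\alpha(j+n)},\ \vartheta^ke^{\alpha'(j+n)}\big\}\le Ce^{-\alpha(j+n)/2}\vartheta^{\nu k}. \tag{13}$$

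The last step uses $\min(x,y)\le x^{1-\nu}y^\nu$ with a small $\nu>0$.

Summing over $(j,n)$ gives $\|L_s^k\dot L_t\rho\|_1\le C\vartheta^{\nu k}$, uniformly in $s$ and $t$. After enlarging $\vartheta$, this is the second bound in Eq. 4. Finally, $L_s^n\rho\to\rho_s$, so telescoping gives

$$\frac{\rho_s-\rho}s=\sum_{k\ge0}\frac1s\int_0^sL_s^k\dot L_t\rho\,dt .$$

Each term tends to $L^k\dot L\rho$ as $s\to0$, and the series is dominated. This proves Proposition 1. ∎

## A.3 Derivation of the error of S3

Let $u_i$ be the density of $x_i$. By Eq. 4, the $u_i$ are bounded in $B$ and $\|u_i-\rho\|_B\le C\vartheta^i$.

**Reindexing.** Solving the recursion for $g_n$ gives $\omega_n=\sum_{j\le n}w_j(x_{n-j})$, where $w_0=c$ and

$$w_j(x)=X(\varphi^jx)\cdot A(\varphi^jx)\cdots A(\varphi x)\,b(x)\qquad(j\ge1).$$

These satisfy $|w_j|\le C\theta^jr^{-\gamma}$. Put

$$F_j=-w_j\sum_{k=1}^KJ\circ\varphi^{j+k},\qquad F=\sum_{j<K}F_j .$$

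Then $R_{N,K}=N^{-1}\sum_{i+j<N}F_j(x_i)$. By Eq. 12, $\mathbb E|F_j(x_i)|\le CK\theta^j$. Hence $R_{N,K}$ differs from $N^{-1}\sum_{i<N}F(x_i)$ by at most $CK(\theta^K+N^{-1})$ in mean.

**Bias.** Eqs. 3 and 7 give

$$\sum_{j\ge0}\int F_j\rho=\sum_{k<K}\int J\,L^k\dot L\rho=R+O(\vartheta^K).$$

Also $|\int F(u_i-\rho)|\le CK\vartheta^i$. For large $C_0$, all the errors so far are $O(K/N)$.

**Truncation.** Let $\tilde J$ be a mollification of $J$ at scale $N^{-d}$. Since $J$ is bounded and has bounded variation, $\|J-\tilde J\|_d\le C/N$. The Sobolev inequality $\|u\|_{d/(d-1)}\le C\|u\|_B$ then gives $\int|J-\tilde J|u_i\le C/N$.

Let $\tilde F$ be $\chi_{1/N}F$ with $J$ replaced by $\tilde J$. By Eq. 12 and the preceding bound,

$$\mathbb E|F-\tilde F|(x_i)\le CKN^{\gamma-1},\qquad \mathbb E\tilde F(x_i)^2\le CK^2\log N\,\max(1,N^{2\gamma-1}). \tag{14}$$

**Correlations.** Expanding the matrix products writes $\tilde F$ as a sum of at most $C^K$ products $\prod_{l<2K}a_l\circ\varphi^l$. The factors are admissible and satisfy $\prod_l[a_l]\le C^KN^C$.

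Apply Lemma 1 $2K$ times. Since $K=O(\log N)$, the function $v=L^{2K}(\tilde Fu_i)$ satisfies $\|v\|_B\le N^{C}$. Also $\sup|\tilde F|\le CKN^\gamma$. By Eq. 4,

$$\big|\operatorname{Cov}\big(\tilde F(x_i),\tilde F(x_{i+2K+l})\big)\big|=\Big|\int\tilde F\,L^l\Big(v-u_{i+2K}\int v\Big)\Big|\le N^{C}\vartheta^l .$$

The lags beyond a large multiple of $\log N$ therefore contribute $O(1)$ in total. For the remaining $O(\log N)$ lags, use the Cauchy–Schwarz inequality and Eq. 14. This gives

$$\operatorname{Var}\Big(\frac1N\sum_{i<N}\tilde F(x_i)\Big)\le C(\log N)^4N^{-1}\max(1,N^{2\gamma-1}).$$

Adding the errors proves Theorem 1. ∎

## A.4 Derivation of the lower bounds

Here $d=1$, so the elements of $B$ are bounded and continuous.

**Infinite variance.** For the parameter $h$, we have $X=1-|1-2x|^\gamma$. Fix $N$ and $K$, and let $x_0\to\frac12$. Then $x_1\to1$ and $x_n\to0$ for $n\ge2$. So $X(x_0)\to1$, while $X(x_n)\to0$ and $J(x_n)\to1$ for $n\ge1$.

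The function $X'/\varphi'$ is bounded, and so is $b$ near $0$ and $1$. It follows that $\omega_0=b(x_0)(1+o(1))$ and $\omega_n=o(|b(x_0)|)$ for $n\ge1$. Thus

$$|R_{N,K}|=\frac KN|b(x_0)|(1+o(1))\asymp|x_0-\tfrac12|^{-\gamma}.$$

This is not square-integrable for $\gamma\ge1/2$, which proves Theorem 2(a).

**Two facts about $\rho$.** First, $\rho(\frac12)>0$. Indeed, $\rho(\varphi x)\ge\rho(x)/|\varphi'(x)|$ for $x\ne\frac12$. If $\rho(\frac12)=0$, the iterates of an interval on which $\rho>0$ would never contain $\frac12$. Their lengths would then grow without bound, which is impossible.

Second, fix $q\in(1,1/\gamma)$. Eq. 7, Hölder's inequality and the invariance of $\rho$ give, for every interval $I$,

$$\int_I|\rho'|\le\sum_{j\ge1}\theta^{j-1}\int(1_I\circ\varphi^j)\,|b|\rho\le C|I|^{1-1/q}. \tag{15}$$

**A function with explicit response.** Let $t$ be small and put $\tau=t^\gamma$. Let $\pi$ be a fixed smooth probability density on $[1,2]$, compactly supported and rescaled to $[\tau,2\tau]$. Since $\varphi'(0)=1+\gamma\in(1,2)$, the density $L\pi$ is supported in $[\tau,4\tau]$. Put

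$$f(y)=\pi(1-y)-(L\pi)(1-y).$$

The symmetry $\varphi(1-x)=\varphi(x)$ gives $Lf=L\pi-L^2\pi$. The series then telescopes:

$$\sum_{k\ge0}L^kf=f+L\pi-\rho,\qquad \sum_{k\ge0}\int J\,L^kf\longrightarrow1-\langle J\rangle>0\quad(t\to0). \tag{16}$$

**The perturbation.** The function $V(y)=\int_y^1f$ is supported in $[1-4\tau,1-\tau]$, and $|V^{(i)}|\le C\tau^{-i}$ for $i\le2$. Let $\psi$ be the inverse of the left branch of $\varphi$, and let $I=\psi([1-4\tau,1-\tau])$. On $I$ we have $r\asymp t$, $\varphi'\asymp t^{\gamma-1}$ and $\varphi^{(i)}=O(t^{\gamma-i})$. Define

$$X=t^{1-\gamma}\,\varphi'\cdot(V\circ\varphi)\ \text{ on }I,\qquad X=0\ \text{ elsewhere}.$$

Then $|X^{(i)}|\le Ct^{-i}$ for $i\le2$. For $|s|\le t$, the maps $\varphi\pm sX$ therefore take values in $U$ and satisfy (H1)–(H4) with constants independent of $t$.

We have $L(X\rho)=t^{1-\gamma}V\cdot(\rho\circ\psi)$. Hence

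$$\dot L\rho=t^{1-\gamma}\big(\rho(\tfrac12)f+\mathcal E\big),\qquad \mathcal E=f\cdot\big(\rho\circ\psi-\rho(\tfrac12)\big)-V\cdot(\rho\circ\psi)' .$$

By Eq. 15, $\|\mathcal E\|_1\le Ct^{1-1/q}$. Applying Eq. 4 to $\dot L\rho$ and to $f$ gives $\|L^k\mathcal E\|_1\le Ct^{-1}\vartheta^k$. Use the first bound for $k\le C\log(1/t)$ and the second for larger $k$. This shows that $\sum_k\|L^k\mathcal E\|_1\to0$.

By Eq. 16, the responses of the two families are

$$\pm\,t^{1-\gamma}\big(\rho(\tfrac12)(1-\langle J\rangle)+o(1)\big).$$

**Indistinguishability.** The densities of the $x_n$ are uniformly bounded, and $|I|\le Ct$. Take $t=c_1/N$ with $c_1$ small. Then $x_0,\dots,x_{N-1}$ avoid $I$ with probability at least $4/5$.

On that event, a single-trajectory estimator receives identical data for the two families. With the same random numbers it returns the same value for both, so it errs by at least $c_0N^{-(1-\gamma)}$ for one of them. The two error probabilities thus sum to at least $4/5$. This proves Theorem 2(b). ∎
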